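# Exponentially long-lived chiral solitary waves in a nonlinear topological insulator model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic question about nonlinear Chern insulators is whether a soliton can travel along their edge. Recent simulations of the Ablowitz-Ladik-Haldane model found soliton-like edge waves but no exact solitons. In this work the question is settled at small amplitude near the center of the band gap. A family of chiral solitary waves of amplitude $\epsilon$ is proved to keep its shape and velocity, up to an exponentially small error, for times $e^{\kappa/\epsilon}$. Exact solitons of this type are proved not to exist. Long edge waves are shown to obey an integrable modified Korteweg-de Vries equation, so two traveling waves collide elastically to leading order.

## I. Introduction

A Chern insulator does not transmit waves through its interior at frequencies in a band gap, but it carries them in one direction along its boundary. The standard example is the Haldane model [1]. Linear edge pulses disperse, and it is natural to ask whether nonlinearity can hold them together.

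For on-site nonlinearities, formal expansions and simulations predict envelope solitons at weak power [2–4]. Narrow pulses radiate because of Peierls-Nabarro effects [5]. Johnson and Cole [6] recently combined the Haldane model with the nonlinearity of the Ablowitz-Ladik chain [7]. Their simulations of this Ablowitz-Ladik-Haldane (ALH) model show robust sech-shaped edge waves with a small, growing tail. They left open whether solitons of constant form and velocity exist. They were also unable to make two traveling waves collide.

The difficulty is that a moving localized wave always resonates with the bulk bands. The all-time stability theory for Fermi-Pasta-Ulam chains [8] concerns supersonic waves, which have no such resonance. The closest rigorous result with a resonance appears to be that of Bernier and Faou [9] for the one-dimensional discrete nonlinear Schrödinger equation. They control moving solitons for times polynomial in the width, and note that exponentially long times are expected.

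In this article exponentially long times are reached for the two-dimensional ALH model (Theorem 1). We also show that these waves cannot be corrected to exact localized solitons (Theorem 2), and we describe their collisions (Theorem 3). All three results cover the lattice parameters used in [6], and none relies on computation. They appear to be the first rigorous results on traveling solitary edge waves in a nonlinear Chern insulator lattice.

Several tools come from earlier work. Band-limited profiles were used in [9]. The long-wave fixed point and the embedding of a lattice in a continuum of its translates follow [8]. Analytic continuation along a dispersion curve is the idea behind the exclusion of embedded eigenvalues in [10]. The main new step is a resolvent estimate showing that resonant bulk waves cannot destabilize the pulse at more than an exponentially small rate.

Section II treats the linear edge problem, and Section III the structure of the ALH model. Section IV gives the lifetime and nonexistence theorems. Section V concerns collisions, and Section VI concludes. Two technical propositions are proved in the appendices.

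## II. The Haldane model

Take mass $M=0$, flux $\phi=\pi/2$, and couplings $t_1=1$, $t_2>0$. Reference [6] uses $t_2=0.1$. The lattice is the zigzag half-plane $m\in\mathbb Z$, $n\ge1$, with zero values for $n\le0$. The Haldane operators are

$$
\begin{aligned}
H_a={}&b_{mn}+b_{m-1,n}+b_{m,n-1}\\&+it_2(a_{m-1,n}+a_{m,n+1}+a_{m+1,n-1}-a_{m+1,n}-a_{m,n-1}-a_{m-1,n+1}),\\
H_b={}&a_{mn}+a_{m+1,n}+a_{m,n+1}\\&-it_2(b_{m-1,n}+b_{m,n+1}+b_{m+1,n-1}-b_{m+1,n}-b_{m,n-1}-b_{m-1,n+1}).
\end{aligned}\tag{1}
$$

Assign the position $x=-m-n/2$ to $a_{mn}$ and $x=-m-(n+1)/2$ to $b_{mn}$, and write

$$a_{mn}=(-1)^m\alpha_n(x),\qquad b_{mn}=i(-1)^m\beta_n(x),\qquad u=(\alpha_n,\beta_n)_{n\ge1}.\tag{2}$$

With $D_\pm f=f(x+\frac12)\pm f(x-\frac12)$, the operator $-i(H_a,H_b)$ becomes

$$
\begin{aligned}
(Au)^\alpha_n&=\beta_{n-1}-D_-\beta_n+t_2D_+(\alpha_{n+1}-\alpha_{n-1}-D_-\alpha_n),\\
(Au)^\beta_n&=-\alpha_{n+1}-D_-\alpha_n-t_2D_+(\beta_{n+1}-\beta_{n-1}-D_-\beta_n).
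\end{aligned}\tag{3}
$$

This operator is real and antisymmetric. The same formula acts on $\mathcal X=L^2(\mathbb R;\mathfrak h)$, where $\mathfrak h=\ell^2(\mathbb N;\mathbb C^2)$.

Products and functions of fields are taken componentwise. Unmarked norms are $\ell^2$ or $L^2$ norms, and a hat denotes the unitary Fourier transform in $x$. Restriction to any translate of the lattice is bounded from $H^1(\mathbb R;\mathfrak h)$ to $\ell^2$. Constants depend only on $t_2$ unless stated otherwise.

### A. Linear edge modes

Let $(Tf)_n=f_{n+1}$ and $T_\pm=(T\pm T^*)/2$. Put
$$s=\sin(k/2),\qquad q=4t_2\cos(k/2),\qquad r=\sqrt{1+q^2},\qquad r_0=\sqrt{1+16t_2^2}.$$
In terms of Pauli matrices, $A$ is the Fourier multiplier

$$A(k)=i\sigma_yT_+-\sigma_x(T_-+2is)+q\sigma_z(T_--is)\equiv-iH(k).\tag{4}$$

A bulk mode $z^ne^{i(kx-\nu t)}$ satisfies

$$\nu^2=\mathcal D(k,\eta)\equiv q^2(\eta-s)^2+1+4s^2+4s\eta,\qquad \eta=\frac{z-z^{-1}}{2i}.\tag{5}$$

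A block Toeplitz operator with continuous symbol is Fredholm exactly when the symbol is invertible on the unit circle [11]. The essential spectrum of $H(k)$ is therefore given by (5) with $-1\le\eta\le1$. It never contains $0$, and at $k=0$ it lies in $|\nu|\ge1$.

The edge dispersion of such models is known [12,13]. A short derivation is included because we also need to exclude embedded eigenvalues.

**Lemma 1.** *The only possible eigenvalue of $H(k)$ is*
$$E(k)=\frac{3qs}{r}=\frac{6t_2\sin k}{r}.\tag{6}$$
*It is a simple eigenvalue for small $k$. For $k\notin2\pi\mathbb Z$, $H(k)$ is invertible.*

*Proof.* Rotate $\mathbb C^2$ through the angle $\frac12\arctan q$. Then

$$H(k)\simeq\begin{pmatrix}E&iQ^*\\-iQ&-E\end{pmatrix},\qquad Q=T_++rT_-+ip,\qquad p=\frac{s(2-q^2)}r.\tag{7}$$

Hence $H^2\simeq E^2+\operatorname{diag}(Q^*Q,QQ^*)$. Moreover $QQ^*-Q^*Q=re_1e_1^*$, where $e_1$ is the first basis vector.

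For $\Lambda>0$ let $K=\ker(Q^*Q-\Lambda)$ and $K'=\ker(QQ^*-\Lambda)=QK$. These spaces have equal dimension, which is finite because their elements solve a recurrence. The commutator gives $f_1\bar g_1=0$ for all $f\in K$ and $g\in K'$. So the first component vanishes on one of the two spaces. By the commutator again, that space is contained in the other, and $K=K'=QK$. Thus $(Q^jf)_1=0$ for all $j\ge0$ and $f\in K$, which forces $f=0$.

If $Q^*g=0$, then $\|Qg\|^2+r|g_1|^2=0$, so $g=0$. Every eigenvector therefore has the form $(f,0)$ with $Qf=0$, that is,
$$(r+1)f_{n+1}+2ipf_n-(r-1)f_{n-1}=0,\qquad f_0=0.$$
For small $k$ the characteristic roots are near $\pm z_0$, where $z_0=4t_2/(1+r_0)<1$, so the solution decays. The only zeros of $E$ outside $2\pi\mathbb Z$ occur at $q=0$. There $|f_{n+1}|=2|f_n|$, and there is no eigenvector. ∎

Expanding (6) gives

$$E(k)=v(k-dk^3)+O(k^5),\qquad v=\frac{6t_2}{r_0},\qquad d=\frac{1+4t_2^2}{6r_0^2}>0.\tag{8}$$

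Since $r_0|\cos(k/2)|\le r$, we also have

$$|E(k)|\le2v|s|<v|k|\qquad(k\ne0).\tag{9}$$

Let $\varphi(k)$ be the normalized eigenvector with $f_1>0$. Let $P(k)$ be the projection onto it, and $P^\perp=1-P$. The mode $\varphi=\varphi(0)$ vanishes on even rows, and

$$\varphi_n=\sqrt{1-z_0^2}\;z_0^{n-1}(1,z_0)\quad(n\text{ odd}),\qquad\langle\varphi,\varphi^3\rangle=\frac{1-z_0^2}{1+z_0^2}=\frac1{r_0}.\tag{10}$$

If $R$ multiplies row $n$ by $(-1)^{n-1}$, then

$$RH(k)R=\overline{H(k)}=-H(-k),\qquad R\varphi(k)=\varphi(-k).\tag{11}$$

Fix a small $k_0\le\min(1,1/(16v))$ such that, for $|k|\le2k_0$, the rest of the spectrum of $H(k)$ lies outside $(-\frac34,\frac34)$. One further smallness condition is imposed in Appendix A. Let $\Pi$ be the Fourier projection onto $|k|\le k_0$.

## III. The Ablowitz-Ladik-Haldane system

The ALH model is $i\dot a_{mn}=(1+\sigma|a_{mn}|^2)H_a$, $i\dot b_{mn}=(1+\sigma|b_{mn}|^2)H_b$. Any $\sigma>0$ can be scaled to one. In the variables (2),

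$$\dot u=(1+|u|^2)Au.\tag{12}$$

Solutions in $\ell^2$ are global because the power $\sum\log(1+|u|^2)$ is conserved [6].

Since $A$ is real, real fields stay real. For these, the substitution $u=\tan\theta$ gives

$$\dot\theta=A\tan\theta.\tag{13}$$

An on-site Kerr term $-i|u|^2u$ would destroy this reduction.

The reduction also simplifies complex perturbations. Let $\bar u(t)$ be a real field, bounded in $\ell^2$. Put $\bar S=1+\bar u^2$, and let $\mathcal R=\dot{\bar u}-\bar SA\bar u$ be its residual. Substitute $u=\bar u+\bar Sw+iy$ in (12), with $w$ and $y$ real. Using $\dot{\bar S}=2\bar u(\bar SA\bar u+\mathcal R)$, we find

$$\dot w=A\bar Sw-\bar S^{-1}(1+2\bar uw)\mathcal R+N_1,\qquad \dot y=\bar SAy+N_2.\tag{14}$$

Here $\|N_j\|\le C(\|w\|+\|y\|)^2$ when $\|w\|+\|y\|\le1$.

The two linear parts are dual. If $\Phi(t,t')$ is the propagator of $\dot y=\bar SAy$, then $\Phi(t',t)^*$ is the propagator of $\dot w=A\bar Sw$. A single estimate, valid in both time directions, therefore controls all perturbations.

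## IV. Nonlinear edge current

### A. Traveling solitary waves

For small $\epsilon>0$, set

$$F(X)=\sqrt{6dr_0}\,\operatorname{sech}X,\qquad c=v(1+d\epsilon^2).\tag{15}$$

**Theorem 1.** *For every $t_2>0$ there are $\epsilon_0,\kappa,C>0$ with the following property. For $0<\epsilon<\epsilon_0$ there is a real profile $U$ satisfying*

$$\|U-\epsilon F(\epsilon\,\cdot)\varphi\|_{H^1}\le C\epsilon^{3/2},\qquad\sup_x\|U(x)-\epsilon F(\epsilon x)\varphi\|\le C\epsilon^2.\tag{16}$$

*Let $\bar u(t)$ be the restriction of $U(x-ct)$ to the lattice. Let $u$ be any complex solution of (12), and put $\delta=\|u(0)-\bar u(0)\|$. If $1\le L\le e^{\kappa/\epsilon}$ and $L^5\delta\le\kappa\epsilon^4$, then*

$$\|u(t)-\bar u(t)\|\le C\epsilon^{-2}L^2\left(\delta+e^{-7\kappa/\epsilon}\right)\qquad\text{for }|t|\le L.\tag{17}$$

*In particular, if $\delta\le e^{-7\kappa/\epsilon}$, then $\|u(t)-\bar u(t)\|\le e^{-4\kappa/\epsilon}$ for $|t|\le e^{\kappa/\epsilon}$.*

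The wave thus crosses exponentially many cells at constant velocity. The norm in (17) is taken over the whole half-plane, so it includes all emitted radiation.

For $t_2=0.1$ we have $v\approx0.557$ and $d\approx0.149$, and the peak on the outer row is about $0.96\epsilon$. The simulated pulse in [6] was fitted by $0.4856\operatorname{sech}(0.438m)$. At that width, which is not small, the leading-order peak is $0.42$.

The proof uses two propositions, established in Appendices A and B.

**Proposition 1.** *For small $\epsilon$ there is a real $\Theta=\Pi\Theta$ such that $U=\tan\Theta$ satisfies (16) and*

$$c\Theta'+A\Pi U=0.\tag{18}$$

*With $V=U^2$,*

$$\|cU'+(1+V)AU\|_{H^1}\le Ce^{-k_0/\epsilon},\qquad\int e^{|k|/\epsilon}\|\hat V(k)\|\,dk\le C\epsilon^2.\tag{19}$$

**Proposition 2.** *There is an $h>0$ such that, for small $\epsilon$, the propagator about this wave satisfies*

$$\|\Phi(t,t')\|\le C\epsilon^{-2}(1+|t-t'|)^2\qquad\text{for }|t-t'|\le e^{h/(3\epsilon)}.\tag{20}$$

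A small residual alone would not prove the theorem. The direct energy estimate allows growth like $e^{C\epsilon^3t}$, which exhausts the smallness in (19) by $t\sim\epsilon^{-4}$. Proposition 2 removes this growth.

*Proof of Theorem 1.* Take $\kappa\le\min(k_0/8,h/3)$. Let $e(t)$ be the maximum of $\|w\|+\|y\|$ between times $0$ and $t$. By (19), $L\|\mathcal R\|\le Ce^{-7\kappa/\epsilon}$. While $e\le1$ and $|t|\le L$, Duhamel's formula for (14) gives
$$e\le K(\delta'+Le^2),\qquad K=C\epsilon^{-2}L^2,\qquad\delta'=\delta+e^{-7\kappa/\epsilon}.$$
The hypotheses imply
$$4K^2L\delta'\le4C^2\left(\kappa+\epsilon^{-4}e^{-2\kappa/\epsilon}\right).$$
This is less than one if $\kappa$, and then $\epsilon_0$, are small. By continuity, $e<2K\delta'<1$ throughout $|t|\le L$. This proves (17). ∎

### B. Absence of exact solitons

**Theorem 2.** *Let $0<t_2\le1/6$ and $\rho=(3t_2^2)^{1/3}$. There is a $\delta_0>0$ with the following property. Suppose that $u=e^{-i\omega t}U(x-ct)$ solves (12), where $U$ may be complex, $|\omega|+|c-v|\le\delta_0$, and*

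$$|U_n(x)|\le\delta_0\rho^n,\qquad |U_n(x)|\le C_1e^{-c_1|x|}\tag{21}$$

*for some $C_1,c_1>0$. Then $U=0$.*

The decay rate along the edge is arbitrary. Since $\rho>2t_2>z_0$, the decay required into the bulk is slower than that of the linear edge mode. In particular, $\epsilon F(\epsilon x)\varphi$ satisfies (21) for small $\epsilon$.

*Proof.* Put $N=|U|^2AU$ and $\nu=\omega+ck$. Then

$$(A(k)+i\nu)\hat U(k)=-\hat N(k).\tag{22}$$

Write $\|f\|_a^2=\sum_na^{-2n}|f_n|^2$, and fix $\rho_1$ slightly larger than $\rho$. We prove that

$$\|\hat U(k)\|_{\rho_1}\le C\|\hat N(k)\|_{\rho_1^3}\qquad(k\in\mathbb R),\tag{23}$$

uniformly for $(\omega,c)$ near $(0,v)$. This suffices, because (21) gives $\|N(x)\|_{\rho_1^3}\le C\delta_0^2\|U(x)\|_{\rho_1}$. Plancherel's theorem then forces $U=0$ when $\delta_0$ is small.

Interpolating the two bounds in (21) gives, for every $a>\rho$, a bound on $a^{-n}|U_n(x)|$ that decays exponentially in $x$. So these norms are finite. Also $\hat U_n$ and $\hat N_n$ are analytic in a strip, where they are $O(a^n)$ and $O(a^{3n})$.

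*Transverse roots.* First take $\nu=vk$ and $|k|\le\pi/3$, and put $b=1/(6t_2^2)\ge6$. Then $|s|\le\frac12$, $12t_2^2\le q^2<2$, and $\nu^2\le\pi^2/13<1$. The two roots $\eta$ of (5) satisfy
$$|\eta_1+\eta_2|=\frac{2|s|(2-q^2)}{q^2}\le b-1,\qquad0<\eta_1\eta_2=s^2+\frac{1+4s^2-\nu^2}{q^2}\le b+\tfrac14 .$$
They are conjugate, or real with the same sign, so $|\eta_j|\le b-1$. All four roots $z$ therefore satisfy $|z|\ge(2b-1)^{-1}>\rho^3$.

At $k=\pi/3$,
$$\mathcal D(k,-1)=27t_2^2<\tfrac{36\pi^2}{13}t_2^2\le\nu^2<\mathcal D(k,0).$$
Hence one $\eta_j$ lies in $(-1,0)$, and two roots $z$ lie on the unit circle. The other two have product $-1$, so at most one root has $|z|<1$.

These conclusions persist for nearby real $k,\omega,c$. Choose $\rho_1$ so that $\rho_1^3<(2b-1)^{-1}$.

*Small $k$.* For $q\ne0$ the coefficients of $\hat U_{n\pm1}$ in (22) are invertible. Thus $\mathbf Y_n=(\hat U_{n-1},\hat U_n)$ obeys
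$$\mathbf Y_{n+1}=\mathcal T\mathbf Y_n+\mathbf G_n,\qquad|\mathbf G_n|\le C|\hat N_n|.$$
The transfer matrix $\mathcal T(k)$ is analytic, and its eigenvalues are the four roots $z$. By the lower bound on these roots we can write

$$\mathbf y=\mathbf Y_1+\sum_{j\ge1}\mathcal T^{-j}\mathbf G_j,\qquad\mathbf Y_{n+1}=\mathcal T^n\mathbf y-\sum_{j>n}\mathcal T^{n-j}\mathbf G_j.\tag{24}$$

The vector $\mathbf y(k)$ is analytic near $[-\pi/3,\pi/3]$. The last sum is at most $C\rho_1^{3n}\|\hat N\|_{\rho_1^3}$. Since $\mathbf Y_n\to0$, the vector $\mathbf y$ lies in the stable subspace of $\mathcal T$.

For real $k$ near $\pi/3$ that subspace has dimension at most one, so $\mathbf y\wedge\mathcal T\mathbf y=0$. By analyticity this identity holds on the whole interval. Hence, near $k=0$, either $\mathbf y=0$ or $\mathcal T\mathbf y=z\mathbf y$ with $z$ close to $\pm z_0$.

In either case $\mathbf y=(y_0,zy_0)$ with $|z|<\rho$. The boundary condition $\hat U_0=0$ and (24) give $|y_0|\le C\|\hat N\|_{\rho_1^3}$. This proves (23) near $k=0$.

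*Other $k$.* Given $k_*\ne0$, choose $a\in(\rho,\rho_1)$ different from the moduli of the roots at $(k_*,vk_*)$. Then $A(k_*)+ivk_*$ is Fredholm in the norm $\|\cdot\|_a$. It is injective by Lemma 1 and (9), so it is bounded below. The bound persists for nearby $k,\omega,c$ and implies (23) there. For large $|k|$, (23) follows from a Neumann series. Compactness completes the proof. ∎

Only the cubic size of $N$ was used, so Theorem 2 also holds for the Kerr model.

## V. Interaction of nonlinear waves

General long waves are described by the complex modified Korteweg-de Vries (mKdV) equation

$$B_\tau+v\left(dB_{XXX}+r_0^{-1}|B|^2B_X\right)=0,\qquad X=\epsilon(x-vt),\quad\tau=\epsilon^3t.\tag{25}$$

This equation is integrable [14], and $F(X-vd\tau)$ is its soliton. Let $\varphi^{(1)}=-i\varphi'(0)$, which by (11) is supported on even rows. The following proof uses the residual and energy method of [15].

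**Theorem 3.** *Let $t_2>0$. Let $B$ solve (25) for $0\le\tau\le\tau_0$, with all Sobolev norms bounded. Let $u_B$ be the lattice restriction of $\epsilon B\varphi+\epsilon^2B_X\varphi^{(1)}$. For small $\epsilon$, any solution of (12) with $\|u(0)-u_B(0)\|\le\epsilon^{5/2}$ satisfies*
$$\|u(t)-u_B(t)\|\le C\epsilon^{5/2}\qquad\text{for }0\le t\le\tau_0\epsilon^{-3}.$$
*Here $C$ depends also on $B$ and $\tau_0$.*

*Proof.* Write $O(\epsilon^j)$ for a field whose $H^1$ norm in the variable $X$ is at most $C\epsilon^j$. Its supremum is at most $C\epsilon^j$, and its lattice norm is at most $C\epsilon^{j-1/2}$.

Put $\psi=\epsilon B$ and $N=-v|\psi|^2\psi_x\varphi^3$. Define $\tilde u=u_1+u_2$ by
$$\hat u_1=\hat\psi\,\varphi(k),\qquad\hat u_2=-(ivk+A(k))^{-1}P^\perp(k)\hat N$$
for $|k|\le k_0$, and by zero otherwise. The cutoff causes errors smaller than every power of $\epsilon$. We have $u_2=O(\epsilon^4)$ and
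$$\tilde u=\psi\varphi+\psi_x\varphi^{(1)}+O(\epsilon^3),\qquad A\tilde u=-v(\psi_x\varphi+\psi_{xx}\varphi^{(1)})+O(\epsilon^4).$$
Since $\varphi$ and $\varphi^{(1)}$ have disjoint supports,
$$|\tilde u|^2A\tilde u=N+O(\epsilon^6),\qquad\langle\varphi(k),\varphi^3\rangle=r_0^{-1}+O(k^2).$$
Equations (8) and (25) now give $(\partial_t-A)u_1=P\Pi N+O(\epsilon^6)$. Also $(\partial_t-A)u_2=P^\perp\Pi N+O(\epsilon^7)$. The residual $\mathcal R$ of $\tilde u$ therefore has lattice norm at most $C\epsilon^{11/2}$.

With $\tilde S=1+|\tilde u|^2$, the error $f=u-\tilde u$ obeys
$$\dot f=\tilde SAf+(|u|^2-|\tilde u|^2)Au-\mathcal R .$$
Let $\mathcal E^2=\langle f,\tilde S^{-1}f\rangle$. The term $\tilde SAf$ does not change $\mathcal E$, because $A$ is antisymmetric. While $\|f\|\le\epsilon^2$, we have $\|Au\|_\infty\le C\epsilon^2$ and $\|\partial_t\tilde S\|_\infty\le C\epsilon^3$. Hence
$$\dot{\mathcal E}\le C\epsilon^3\mathcal E+C\epsilon^{11/2}.$$
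Gronwall's inequality gives $\|f\|\le C\epsilon^{5/2}<\epsilon^2$ on the whole interval. ∎

Take $B$ to be a two-soliton solution [14], on an interval that contains the collision. Theorem 3 then gives a lattice solution in which one chiral wave overtakes another. It follows the elastic mKdV collision with relative error $O(\epsilon^2)$. The two speeds differ only by $O(\epsilon^2)$, so the collision needs an edge of length of order $\epsilon^{-3}$. This is consistent with the nearly equal speeds reported in [6].

## VI. Conclusions

The ALH model carries small chiral solitary waves for exponentially long times, although for $t_2\le1/6$ no exact localized soliton of the same type exists. Long edge waves follow an integrable equation, which also describes their collisions.

The results concern a straight zigzag edge with $M=0$ and $\phi=\pi/2$, and the smallness thresholds are not explicit. Perturbations whose size is a high power of $\epsilon$ are controlled only for polynomially long times. Corners, defects and large amplitudes remain open.

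## Appendix A: Construction of the profile

We prove Proposition 1. Put $\Gamma(k)=ck/E(k)-1$. By (8),
$$\Gamma=d(\epsilon^2+k^2)+O\big((\epsilon^2+k^2)^2\big).$$
Take $k_0$ and $\epsilon$ small enough that

$$\Gamma\ge(1-c_0/2)\,d(\epsilon^2+k^2)\qquad(|k|\le k_0),\tag{A1}$$

where $c_0\in(0,1]$ is the absolute constant in (B1).

With $\Theta(x)=\epsilon W(\epsilon x)$, Eq. (18) becomes

$$W=\mathcal K_\epsilon\,\frac{\tan(\epsilon W)-\epsilon W}{\epsilon^3}.\tag{A2}$$

The multiplier $\mathcal K_\epsilon(\xi)$ equals $\epsilon^2(ck-H(k))^{-1}H(k)$ at $k=\epsilon\xi$ if $|k|\le k_0$, and zero otherwise. Its edge part is $\epsilon^2P(k)/\Gamma(k)$, and the remainder is $O(\epsilon^2)$. Since $P(k)=P(0)+O(k)$,
$$\sup_\xi\|\mathcal K_\epsilon(\xi)-\mathcal K_0(\xi)\|\le C\epsilon,\qquad\mathcal K_0(\xi)=\frac{P(0)}{d(1+\xi^2)}.$$

Let $Z$ be the space with norm $\|e^{|\xi|}(1+|\xi|)\hat W\|_{L^2(\mathbb R;\mathfrak h)}$. By Young's inequality it is a Banach algebra. Let $Z_s$ be the subspace of real fields with $W(-X)=RW(X)$. By (11), the map in (A2) preserves $Z_s$. On bounded sets it is within $O(\epsilon)$ of $W\mapsto\mathcal K_0W^3/3$ in the $C^1$ norm. By (10), $W_0=F\varphi$ is a fixed point of the limit map.

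The derivative of the limit map at $W_0$ is $\mathcal K_0W_0^2$. In the weighted Fourier variables it has a rank-one kernel bounded by
$$C(1+|\xi|)^{-1}e^{|\xi-\xi'|}\,\big|\widehat{F^2}(\xi-\xi')\big| .$$
This is square integrable, since $\widehat{F^2}$ is proportional to $\xi/\sinh(\pi\xi/2)$. The derivative is therefore compact.

A fixed vector of the derivative in $Z_s$ has the form $\zeta\varphi$, with $\zeta$ even and
$$L_+\zeta\equiv-\zeta''+\zeta-6\operatorname{sech}^2(X)\,\zeta=0 .$$
The kernel of $L_+$ is spanned by the odd function $F'$, so $\zeta=0$. Thus $1-\mathcal K_0W_0^2$ is invertible on $Z_s$. The contraction principle gives a solution of (A2) with

$$\|W-F\varphi\|_Z\le C\epsilon.\tag{A3}$$

This yields (16). In the variable $\epsilon x$, the fields $U/\epsilon$ and $V/\epsilon^2$ are bounded in $Z$. Together with the identity $cU'+(1+V)AU=(1+V)A(1-\Pi)U$, this gives (19). ∎

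## Appendix B: Linear stability

We prove Proposition 2. Let $S=1+V$. On $\mathcal X$, in the moving frame, the equation $\dot y=\bar SAy$ has the generator
$$\mathcal B=c\partial_x+SA,$$
with domain $H^1$. It is an $O(\epsilon^2)$ bounded perturbation of a skew-adjoint operator. Write $\lambda=\gamma+i\mu$ and $\nu(k)=ck-\mu$, so that
$$\lambda-\mathcal B=\gamma-i\nu+iSH .$$

### 1. Long waves

On $\Pi\mathcal X$ define the bounded operators
$$\mathcal L=\Pi S\Pi-ckH(k)^{-1},\qquad\mathcal G=A\mathcal L=c\partial_x+A\Pi S\Pi .$$
The operator $\mathcal L$ is self-adjoint, and $\Pi\mathcal B\Pi=-\mathcal G^*$. Differentiating (18) gives $\mathcal L\Theta'=0$. Equation (18) also gives $\langle U,\mathcal Gw\rangle=c\langle\Theta',\mathcal Lw\rangle=0$. Let $\mathbf e=\Theta'/\|\Theta'\|$ and $\mathbf n=U/\|U\|$. These vectors are orthogonal.

**Lemma 2.** *If $0<|\gamma|\le1$ and $|\mu|\le\frac14$, the resolvents of $\mathcal G$ and $\Pi\mathcal B\Pi$ at $\lambda$ have norm at most $C\epsilon^{-2}\gamma^{-2}$.*

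*Proof.* We use Weinstein's theorem [16] that $L_+$ is coercive in $H^1$ on the orthogonal complement of $F$ and $F'$. Equivalently,

$$\langle\zeta,L_+\zeta\rangle\ge c_0\|\zeta\|_{H^1}^2-C|\langle F,\zeta\rangle|^2-C|\langle F',\zeta\rangle|^2.\tag{B1}$$

For $w\in\Pi\mathcal X$ write $P\hat w=\hat\zeta\,\varphi(k)$, and put $\|\zeta\|_\epsilon^2=\|\zeta'\|^2+\epsilon^2\|\zeta\|^2$. Then $\|w-\zeta\varphi\|\le C\|\zeta'\|+\|P^\perp w\|$. By (10) and (16),
$$-\langle w,\mathcal Lw\rangle=\int\Gamma|\hat\zeta|^2dk-6d\epsilon^2\!\int\operatorname{sech}^2(\epsilon x)|\zeta|^2dx+O\big(\epsilon\|\zeta\|_\epsilon^2+\|P^\perp w\|^2\big).$$
By (A3), $\mathbf n$ and $\mathbf e$ are within $O(\epsilon)$ of the normalizations of $F(\epsilon x)\varphi$ and $F'(\epsilon x)\varphi$. Applying (A1) and the rescaled form of (B1), we obtain

$$\epsilon^2\|w\|^2\le C\left(|\langle w,\mathcal Lw\rangle|+\|P^\perp w\|^2+\epsilon^2|\langle\mathbf n,w\rangle|^2\right)\qquad(w\perp\mathbf e).\tag{B2}$$

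For $|k|\le k_0$ we have $|\nu|\le\frac12$, so $\nu-H(k)$ is uniformly invertible on the range of $P^\perp$. Hence, for every real $\gamma$,

$$\|P^\perp w\|\le C\left(\|P^\perp(\lambda-\mathcal G)w\|+\epsilon^2\|w\|\right).\tag{B3}$$

Taking $\lambda=0$ gives $\|P^\perp\mathbf e\|\le C\epsilon^2$.

Now let $(\lambda-\mathcal G)w=f$, and write $w=\alpha\mathbf e+w_1$ with $w_1\perp\mathbf e$. Then $(\lambda-\mathcal G)w_1=f-\alpha\lambda\mathbf e$. Pairing with $\mathbf e$, and then using (B3), gives
$$|\alpha\lambda|\le\|f\|+C\|w_1\|,\qquad\|P^\perp w_1\|\le C(\|f\|+\epsilon^2\|w_1\|).$$
Pairing the original equation with $\mathbf n$ and with $\mathcal Lw$ gives
$$\lambda\langle\mathbf n,w_1\rangle=\langle\mathbf n,f\rangle,\qquad\gamma\langle w_1,\mathcal Lw_1\rangle=\operatorname{Re}\langle\mathcal Lw_1,f\rangle .$$
Substitution in (B2) yields $\|w_1\|\le C\epsilon^{-2}|\gamma|^{-1}\|f\|$. Therefore $\|w\|\le C\epsilon^{-2}\gamma^{-2}\|f\|$.

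The resolvent exists at $|\gamma|=1$, and this estimate continues it to the stated region. Taking adjoints gives the claim for $\Pi\mathcal B\Pi$. ∎

### 2. The full resolvent

The idea is to cut the $k$ axis at two points where there is no resonance. Outside the cuts the frequency $\nu$ has a fixed sign, which makes the conserved form $\langle y,Hy\rangle$ definite. This is a quantitative use of the Krein signature.

**Lemma 3.** *There is an $h>0$ such that $\|(\lambda-\mathcal B)^{-1}\|\le C\epsilon^{-2}\gamma^{-2}$ for $e^{-h/(3\epsilon)}\le|\gamma|\le1$ and all real $\mu$.*

*Proof.* Multiply each component by $e^{2\pi i(x-x_j)}$, where $x_j$ is a lattice position of that component. This unitary map commutes with $A$ and $S$, and it shifts $\mathcal B$ by $2\pi ic$. We may therefore assume $|\mu|\le\pi c$.

*Choice of cuts.* We find $k_-<k_+$ with the following properties, where $h,\nu_0>0$ are independent of $\mu$ and $\epsilon$:

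$$\|(\nu-H(k))^{-1}\|\le C\ \text{ for }|k-k_\pm|\le h,\qquad\pm\nu(k_\pm)\ge\nu_0.\tag{B4}$$

By (9), choose $0<\mu_0\le\min(\frac14,vk_0/2)$ such that $v|k|-|E(k)|\ge2\mu_0$ for $k_0/2\le|k|\le2k_0$.

If $|\mu|\le\mu_0$, take $k_\pm=\pm k_0$. Then (B4) holds for $h\le k_0/2$.

If $|\mu|>\mu_0$, then $H(\mu/c)$ is uniformly invertible by Lemma 1. For small $h$, so is $\nu-H(k)$ on $|k-\mu/c|\le2h$. Take $k_\pm=\mu/c\pm h$.

*Decoupling.* Let $(\lambda-\mathcal B)y=f$, and let $k_1$ be one of the cuts. Put
$$\Omega(k)=\max\left(e^{-|k-k_1|/\epsilon},\,e^{-h/\epsilon}\right).$$
Since $\Omega(k)\le e^{|k-k'|/\epsilon}\Omega(k')$, Eq. (19) gives $\|\Omega\widehat{VAy}\|\le C\epsilon^2\|\Omega\hat y\|$. Use (B4) on $|k-k_1|\le h$, and $\Omega=e^{-h/\epsilon}$ elsewhere. After absorbing the $O(\epsilon^2)$ term,
$$\|\Omega\hat y\|\le C\left(\|f\|+e^{-h/\epsilon}\|y\|\right).$$

Let $\chi$ be the projection onto $k>k_1$. The Fourier kernel of $[\chi,V]$ vanishes unless $|k-k'|\ge|k'-k_1|$. By (19) again, $\|[\chi,V]Ay\|\le C\|\Omega\hat y\|$.

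Split $y=y_-+y_0+y_+$ at the two cuts. Since $[\chi,\mathcal B]=[\chi,V]A$, each piece satisfies

$$(\lambda-\mathcal B)y_j=f_j,\qquad\|f_j\|\le C\left(\|f\|+e^{-h/\epsilon}\|y\|\right).\tag{B5}$$

*Outer pieces.* On the support of $\hat y_\pm$ we have $\pm\nu\ge\nu_0$. Pair (B5) with $y_\pm$ and take the imaginary part:
$$|\langle y_\pm,Hy_\pm\rangle|\ge(\nu_0-C\epsilon^2)\|y_\pm\|^2-\|y_\pm\|\|f_\pm\|.$$
Pair it with $Hy_\pm$ and take the real part. Since $\nu H$ and $HSH$ are symmetric,
$$\gamma\langle y_\pm,Hy_\pm\rangle=\operatorname{Re}\langle Hy_\pm,f_\pm\rangle .$$
Together these give $\|y_\pm\|\le C\|f_\pm\|/|\gamma|$.

*Middle piece.* If $|\mu|>\mu_0$, then $\nu-H(k)$ is uniformly invertible between the cuts, so $\|y_0\|\le C\|f_0\|$. If $|\mu|\le\mu_0$, then $y_0=\Pi y$ and Lemma 2 applies.

In both cases
$$\|y\|\le C\epsilon^{-2}\gamma^{-2}\left(\|f\|+e^{-h/\epsilon}\|y\|\right).$$
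The last term can be absorbed when $|\gamma|\ge e^{-h/(3\epsilon)}$. As before, the resolvent continues from $|\gamma|=1$. ∎

### 3. Return to the lattice

We use the Gearhart-Prüss argument in quantitative form [17]. Let $1\le t\le e^{h/(3\epsilon)}$ and $\gamma=1/t$. By Lemma 3 and the elementary bound $\|e^{t'\mathcal B}\|\le e^{|t'|/2}$, the resolvent has norm at most $K=C\epsilon^{-2}t^2$ on $\operatorname{Re}\lambda\ge\gamma$.

For $\gamma\le\operatorname{Re}\lambda\le1$, the resolvent identity gives
$$\|(\lambda-\mathcal B)^{-1}y\|\le(1+K)\|(1+i\mu-\mathcal B)^{-1}y\|.$$
The Paley-Wiener and Plancherel theorems then imply
$$\int_0^\infty e^{-2\gamma t'}\|e^{t'\mathcal B}y\|^2dt'\le(1+K)^2\|y\|^2 .$$
Restrict the integral to $[t-1,t]$, where $\|e^{t\mathcal B}y\|\le e^{1/2}\|e^{t'\mathcal B}y\|$. This gives $\|e^{t\mathcal B}\|\le C\epsilon^{-2}t^2$. Negative times are treated in the same way.

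Finally, $\mathcal X$ is the direct integral of the $\ell^2$ spaces of the translated lattices, and the equation $\dot y=S(x-ct)Ay$ acts on each one separately. Thus $\|e^{t\mathcal B}\|$ is the essential supremum of the norms of the lattice propagators. These norms are continuous in the translation, so the bound holds for every translate. Changing the initial time is itself a translation. This proves (20). ∎

## References

[1] F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).

[2] M. J. Ablowitz, C. W. Curtis, and Y.-P. Ma, Phys. Rev. A **90**, 023813 (2014).

[3] M. J. Ablowitz and J. T. Cole, *The Haldane model in a magneto-optical honeycomb lattice*, arXiv:2307.07637.

[4] D. D. J. M. Snee and Y.-P. Ma, *Vector edge solitons and domain walls in a nonlinear mechanical topological insulator*, arXiv:2608.06342.

[5] M. J. Ablowitz, J. T. Cole, P. Hu, and P. Rosenthal, *Peierls-Nabarro barrier effect in nonlinear Floquet topological insulators*, arXiv:2106.08483.

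[6] T. I. Johnson and J. T. Cole, *Chiral solitary waves in a nonlinear topological insulator model*, arXiv:2604.18870.

[7] M. J. Ablowitz and J. F. Ladik, J. Math. Phys. **17**, 1011 (1976).

[8] G. Friesecke and R. L. Pego, Nonlinearity **12**, 1601 (1999); **15**, 1343 (2002); **17**, 207 and 229 (2004).

[9] J. Bernier and E. Faou, *Existence and stability of traveling waves for discrete nonlinear Schrödinger equations over long times*, arXiv:1805.03578.

[10] P. Kuchment and B. Vainberg, Commun. Partial Differ. Equ. **25**, 1809 (2000).

[11] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006).

[12] R. S. K. Mong and V. Shivamoggi, Phys. Rev. B **83**, 125109 (2011).

[13] H. Doh, G. S. Jeon, and H. J. Choi, *Analytic approach to the edge state of the Kane-Mele model*, arXiv:1408.4507.

[14] R. Hirota, J. Math. Phys. **14**, 805 (1973); M. Wadati, J. Phys. Soc. Jpn. **34**, 1289 (1973).

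[15] G. Schneider and C. E. Wayne, in *International Conference on Differential Equations, Berlin 1999* (World Scientific, 2000), p. 390; A. Khan and D. Pelinovsky, *Long-time stability of small FPU solitary waves*, arXiv:1603.01289.

[16] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); Commun. Pure Appl. Math. **39**, 51 (1986).

[17] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984); B. Helffer and J. Sjöstrand, *From resolvent bounds to semigroup bounds*, arXiv:1001.4171.
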